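\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\bc}{\mathbf c}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Blow-up at non-convex corners for a prescribed index]{Transmission eigenfunctions with real wavenumbers blow up at the non-convex corner of a star-shaped domain for every constant index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a planar domain that is strictly star-shaped about a non-convex corner of any angle. We prove that for every constant refractive index $n\neq1$ there are infinitely many real transmission eigenvalues whose eigenfunctions blow up at the corner at the largest possible rate. Every interval $[K,CK]$ with $K$ large contains one.

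For arbitrary corner domains and variable indices $1+tm(x)$, we obtain infinitely many such real eigenvalues for all but countably many $t$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
Let $D\subset\R^2$ be a bounded Lipschitz domain and $n\in L^\infty(D)$. A number $k\ne0$ is an interior transmission eigenvalue (ITEV) if there is a non-zero pair $v,w\in L^2(D)$ with
\begin{equation}\label{eq_ite}
(\Delta+k^2)v=0,\quad(\Delta+k^2n)w=0\quad\text{in }D,\qquad w-v\in H^2_0(D).
\end{equation}
The pair is then an interior transmission eigenfunction (ITEF). The real ITEVs are the ones that matter in scattering theory. There are infinitely many of them when $n-1$ has one sign and is bounded away from zero \cite{CGH10}. See \cite{CV26} for a recent survey.

The computations in \cite{BLLW17} indicate that ITEFs vanish at convex corners and localize, that is, become unbounded, at non-convex ones. Vanishing was proved under regularity assumptions in \cite{BL17,Bla18,BP25}. The first proof of localization, and the only one that we know of in the literature, is due to Bl{\aa}sten and Pohjola \cite[Theorem 1.1]{BP25}. For each opening angle $\omega\in(\omega_0,2\pi)$, where $\omega_0\approx1.43\pi$, they find a domain, a constant $n$ and a wavenumber $k>0$ with an unbounded ITEF. Both $n$ and $k$ are produced by an auxiliary eigenvalue problem, so the index cannot be chosen in advance. Here we study localization in a given medium.

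\medskip\noindent
Throughout, $\omega\in(\pi,2\pi)$ is arbitrary, and $D$ coincides near the origin with the cone
$$
\cC=\{(r,\theta):r>0,\ 0<\theta<\omega\}.
$$
Let $z$ be the solution of $\sin z\omega+z\sin\omega=0$ in $(\frac12,\frac\pi\omega)$. For the indices considered below, every ITEF with $k>0$ satisfies
\begin{equation}\label{eq_asym}
v,\,w=c\,r^{z-1}\cos\big((1-z)(\theta-\tfrac\omega2)\big)+O(r^{z-1+\delta}),\qquad r\to0,
\end{equation}
for some $c$ and some $\delta>0$; see Lemma \ref{lem_exp}. We call an ITEV \emph{singular} if it has an ITEF with $c\neq0$. The cosine is positive on $[0,\omega]$, so in that case $|v|$ and $|w|$ are comparable to $r^{z-1}$ in all directions. Our main result is the following.

\begin{theorem}\label{thm_main}
Let $R$ be a positive Lipschitz function on $[0,\omega]$, and let
\begin{equation}\label{eq_star}
D=\{(r,\theta):0<r<R(\theta),\ 0<\theta<\omega\}.
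\end{equation}
For every positive constant $n\neq1$ there is $C>1$ such that each interval $[K,CK]$ with $K\geq C$ contains a singular ITEV.
\end{theorem}

\noindent
The theorem covers all non-convex circular sectors and the L-shaped domain, and no domain of the form \eqref{eq_star} and no value of $n$ is excluded. If we allow exceptional contrasts, then the shape of $D$ is irrelevant and the index may vary.

\begin{theorem}\label{thm_gen}
Let $D$ be any bounded Lipschitz domain that coincides with $\cC$ near $0$. Let $m\in L^\infty(D)$ satisfy $\inf m>0$ and be $C^2$ in a neighbourhood of $0$ in $\overline D$. Put $n=1+tm$, $t\in\R\setminus\{0\}$.
\begin{enumerate}
\item For each $k_0>0$, the values of $t$ for which there is no singular ITEV $k\geq k_0$ have no accumulation point in $\R\setminus\{0\}$. Hence for all but countably many $t$ there is a sequence of singular ITEVs tending to $+\infty$.
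\item For every sufficiently large $t$ there is a singular ITEV $k>0$.
\end{enumerate}
\end{theorem}

\noindent
The case $m=1$ contains \cite[Theorem 1.1]{BP25} and extends it to all non-convex angles. The general case answers the question on non-constant indices posed at the end of that paper.

\medskip\noindent
Let us describe the proofs. As in \cite[Section 3]{BP25}, we express the coefficient $c$ by pairing with a dual singular function. This gives a source $F$ and a scalar function $M$, the response to $F$, whose poles signal singular eigenfunctions. Following another idea of \cite{BP25}, one can vary $k$ and $n$ together so that the problem becomes definite. Then $M$ obeys a Riccati inequality and must have poles. Theorem \ref{thm_gen} follows by analytic continuation along eigenvalue curves, and the exceptional contrasts are the zeros of $c$ on these curves.

For fixed $n$ the problem is indefinite, and Theorem \ref{thm_main} needs a different argument. The dilates of a star-shaped domain are nested. An index count in the manner of Smale \cite{Sm65} then shows that $M$ increases with $k$ as long as no singular ITEV is crossed. The difficulty is that this monotonicity may degenerate. We prove that $\arctan M$ nevertheless gains a fixed amount each time $\log k$ increases by one, which cannot go on for long. The dimension enters in a borderline way, through the bound $O(K^2)$ for the number of real ITEVs below $K$.

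\medskip\noindent
Section \ref{sec_pre} recalls the corner asymptotics, and section \ref{sec_F} introduces $F$. Section \ref{sec_est} contains two a priori estimates. Theorems \ref{thm_main} and \ref{thm_gen} are proved in sections \ref{sec_main} and \ref{sec_gen}. Section \ref{sec_open} discusses what remains open.

\section{Preliminaries}\label{sec_pre}

\noindent
Functions are real-valued unless they are visibly complex, and elements of $H^2_0$ are extended by zero. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and $B_\rho=B(0,\rho)$. The two rays that form $\p\cC$ are called the walls.

For $m$ as in Theorem \ref{thm_gen} and $\lambda,\mu\in\R$, consider the operator $L=(\Delta+\lambda+\mu m)m^{-1}(\Delta+\lambda)$ and its symmetric form on $H^2_0(D)$,
\begin{equation}\label{eq_Q}
Q(u,\psi)=\big(m^{-1}(\Delta+\lambda)u,(\Delta+\lambda+\mu m)\psi\big),\qquad Q(u)=Q(u,u).
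\end{equation}
We use the standard fourth order formulation of \eqref{eq_ite}. For $n=1+tm$ and $(\lambda,\mu)=(k^2,tk^2)$, the ITEFs correspond to the non-zero $u\in\ker Q$ through
\begin{equation}\label{eq_vw}
w=-(\mu m)^{-1}(\Delta+\lambda)u,\qquad v=w-u.
\end{equation}

The space $V^4_\beta(\cC)$ is defined by $r^{\beta-4+j}\nabla^ju\in L^2(\cC)$ for $0\le j\le4$. We need the following case of Kondratiev's theorem; see \cite{Ko67} and \cite[Chapter 7]{Gr85}. Let $u\in H^2_0(\cC)$ have bounded support, and let $r^\beta\Delta^2u\in L^2(\cC)$ with $1<\beta<2$. Assume that
\begin{equation}\label{eq_char}
\sin^2\zeta\omega=\zeta^2\sin^2\omega
\end{equation}
has no root with $\Re\zeta=2-\beta$. Then, modulo $V^4_\beta(\cC)$, $u$ is a sum of singular terms belonging to the roots with $0<\Re\zeta<2-\beta$. A simple root contributes a multiple of the biharmonic function $r^{1+\zeta}\varphi_\zeta(\theta)$ with zero Cauchy data on the walls, which is unique up to a factor.

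\begin{lemma}\label{lem_root}
Equation \eqref{eq_char} has exactly one root $z$ with $0<\Re z\leq\pi/\omega$. It is simple, lies in $(\frac12,\frac\pi\omega)$ and satisfies $\sin z\omega=-z\sin\omega$.
\end{lemma}

\begin{proof}
Write $\zeta\omega=x+iy$ with $0<x\le\pi$. At a root, $\sin(x+iy)/(x+iy)$ is real. If $y\neq0$, this means that $\frac{\sin x}x\cosh y=\cos x\frac{\sinh y}y$, but the left side is larger. On $(0,\pi]$ the function $\frac{\sin x}x$ decreases from $1$ to $0$ with negative derivative, and at $x=\omega/2$ it exceeds $|\sin\omega|/\omega$.
\end{proof}

\noindent
Put $\vartheta=\theta-\omega/2$ and $a_\pm=\cos((1\pm z)\omega/2)$. The bounds on $z$ give $a_+<0<a_-$. The function
$$
\varphi=a_+\cos(1-z)\vartheta-a_-\cos(1+z)\vartheta
$$
and its derivative vanish at $\theta=0,\omega$. Both $r^{1+z}\varphi$ and $\eta:=r^{1-z}\varphi$ are biharmonic, since
\begin{equation}\label{eq_lap}
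\Delta(r^{1+z}\varphi)=4za_+r^{z-1}\cos(1-z)\vartheta,\qquad\Delta\eta=4za_-r^{-1-z}\cos(1+z)\vartheta.
\end{equation}

\begin{lemma}\label{lem_exp}
Let $\delta=\pi/\omega-z$. If $u\in H^2_0(D)$ and $Lu\in L^2$ near $0$, then near $0$
$$
u=c(u)\,r^{1+z}\varphi+u_R,\qquad c(u)\in\R,\quad u_R\in V^4_{2-z-\delta}(\cC).
$$
In particular the ITEF \eqref{eq_vw} satisfies \eqref{eq_asym}, with $c$ a non-zero multiple of $c(u)$.
\end{lemma}

\begin{proof}
Hardy's inequality gives $r^{-2}u,\,r^{-1}\nabla u\in L^2$. Elliptic estimates on dyadic annuli then give $r\nabla^3u\in L^2$ near $0$. The operator $\Delta^2-mL$ has order at most three and bounded coefficients there, so $r\Delta^2u\in L^2$ near $0$. Now cut $u$ off and apply Kondratiev's theorem. Sobolev's embedding on dyadic annuli gives $\nabla^2u_R=O(r^{z-1+\delta})$, and \eqref{eq_asym} follows from \eqref{eq_lap}.
\end{proof}

\section{A source that detects the singular term}\label{sec_F}

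\noindent
Let $\chi_0$ be a smooth radial cut-off, equal to $1$ near $0$ and supported in a ball where $D$ coincides with $\cC$ and $m$ is $C^2$. Define $F_0=L(\chi_0\eta)$ pointwise in $D$. Since $\Delta^2\eta=0$, we have $|F_0|\le Cr^{-2-z}$. By Hardy's inequality, $F_0$ defines a bounded functional on $H^2_0(D)$. The next lemma is a variant of the computation in \cite[Section 3]{BP25}.

\begin{lemma}\label{lem_pair}
There is $\kappa=\kappa(\omega)\neq0$ such that $(F_0,u)=\kappa\,c(u)/m(0)$ for all $u\in\ker Q$.
\end{lemma}

\begin{proof}
Apply Green's formula to $u$ and $\chi_0\eta$ in $D\setminus B_\rho$. Only the arc $r=\rho$ contributes. After averaging over $\rho\in(\eps,2\eps)$, the terms that involve $u_R$, $m-m(0)$ or the lower order part of $L$ are $O(\eps^\delta)$. With $\psi=r^{1+z}\varphi$, what remains is $-c(u)/m(0)$ times
$$
\int_0^\omega\big(\eta\,\p_r\Delta\psi-\p_r\eta\,\Delta\psi+\Delta\eta\,\p_r\psi-\psi\,\p_r\Delta\eta\big)r\,d\theta=-4z\int_0^\omega\big((1-z^2)\varphi^2+\varphi'^2\big)d\theta\neq0.\qedhere
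$$
\end{proof}

\noindent
We next show that this source radiates in the infinite cone. The reason is a Rellich type theorem for cones of angle greater than $\pi$. Such theorems are due to Murata and Shibata \cite{MS78} and, for $L^2$ solutions, to Bonnet-Ben Dhia, Fliss, Hazard and Tonnoir \cite{BFHT16}. We prove the version that we need.

\begin{lemma}\label{lem_rellich}
Let $a>0$ and $b\in\R$. There is no $u$ such that
$$
(\Delta+a)(\Delta+b)(u-\chi_0\eta)=0\ \text{ in }\cC,\qquad\int_{\cC\cap B_\rho}\big(u^2+|\Delta u|^2\big)=o(\rho)\ \text{ as }\rho\to\infty.
$$
\end{lemma}

\begin{proof}
The function $y=(\Delta+b)(u-\chi_0\eta)$ solves $(\Delta+a)y=0$ in $\cC$. By \eqref{eq_lap} it is not square integrable near the vertex. We obtain a contradiction by extending $y$ to a solution in $\R^2$.

Scale so that $a=1$. Choose coordinates in which $\R^2\setminus\cC=\mathcal W+(2,0)$, where $\mathcal W=\{|x_2|\le qx_1\}$ and $q>0$. Multiply $y$ by a cut-off with bounded derivatives that is $1$ outside $\mathcal W$ and $0$ on $\mathcal W+(1,0)$. By interior estimates, the resulting function $Y$ and its derivatives grow at most polynomially, and $\|Y\|^2_{H^1(B_\rho)}=o(\rho)$. Since $G=(\Delta+1)Y$ is supported in $\mathcal W$, the function
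$$
H(t)=\int G(x)e^{i(x_1\sin t+x_2\cos t)}dx
$$
is holomorphic for $|\Re t|<t_0$, $\Im t>0$, if $t_0$ is small.

Let $\phi\in C_0^\infty(-t_0,t_0)$ and $\Phi(x)=\int\phi(t)e^{i(x_1\sin t+x_2\cos t)}dt$. By non-stationary phase, $\Phi$ decays rapidly in $\mathcal W$, and it does so uniformly if $t$ is replaced in the exponent by $t+i\eps$, $0\le\eps\le1$. Thus the boundary value of $H$, tested against $\phi$, is $\int G\Phi$. Moreover $(\Delta+1)\Phi=0$ and $\|\Phi\|^2_{H^1(B_\rho)}=O(\rho)$. Green's formula with a cut-off at scale $\rho\to\infty$ gives $\int G\Phi=0$. Hence $H\equiv0$.

Taking $t$ imaginary, and using complex conjugation, we get
$$
\int G(x)e^{-x_1\sqrt{\xi^2-1}+i\xi x_2}dx=0,\qquad|\xi|>1.
$$
On $|\xi|>1$, the Fourier transform of $Y$ in $x_2$ is the convolution in $x_1$ of that of $G$ with $-e^{-|x_1|\sqrt{\xi^2-1}}/(2\sqrt{\xi^2-1})$. It therefore vanishes there when $x_1<0$. So the Cauchy data of $y$ on the line $x_1=-1$ have spectrum in $[-1,1]$. Applying to them the multipliers $\cos((x_1+1)\sqrt{1-\xi^2})$ and $\sin((x_1+1)\sqrt{1-\xi^2})/\sqrt{1-\xi^2}$, we get a solution in $\R^2$ with the same data. By analyticity it equals $y$ in $\cC$.
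\end{proof}

\section{Two estimates for a constant index}\label{sec_est}

\noindent
In this section and the next, $D$ is given by \eqref{eq_star} and $n\neq1$ is a positive constant. We scale the wavenumber to $1$ and dilate the domain instead. Thus $m=\lambda=1$, $\mu=n-1$, and
$$
L=(\Delta+1)(\Delta+n),\qquad Q(u,\psi)=(\Delta u,\Delta\psi)-(1+n)(\nabla u,\nabla\psi)+n(u,\psi).
$$
The letters $(a,b)$ stand for either $(1,n)$ or $(n,1)$. The two functions $y=(\Delta+b)u$ satisfy $(\Delta+a)y=Lu$, and both $u$ and $\Delta u$ are linear combinations of them.

It is convenient to smooth the source. The form $Q$ is coercive on $H^2_0(\cC\cap B_\eps)$ for small $\eps$. Solve $Ly_0=F_0$ in this space, take a cut-off $\chi_1\in C_0^\infty(B_\eps)$ equal to $1$ near $0$, and put
$$
F=F_0-L(\chi_1y_0).
$$
Then $F$ is smooth on $\overline\cC$, has bounded support and vanishes near $0$. For large $K$ we have $(F,u)=(F_0,u)$ for all $u$ in the kernel of $Q$ on $H^2_0(KD)$.

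\subsection{An estimate in the cone}
We use the Agmon--H\"ormander norms
$$
\|y\|_*^2=\sup_{\rho\geq1}\frac1\rho\int_{\cC\cap B_\rho}|y|^2,\qquad\tn h=\sum_{j\geq0}2^{j/2}\|h\|_{L^2(\cC\cap A_j)},
$$
where $A_0=B_1$ and $A_j=B_{2^j}\setminus B_{2^{j-1}}$. Note that $\int|hy|\le C\tn h\|y\|_*$, and that $\tn h\le C\rho^{1/2}\|h\|$ if $h$ is supported in $B_\rho$, $\rho\ge1$.

\begin{lemma}\label{lem_cone}
Let $u\in H^2_0(\cC)$ have bounded support, and let $Lu=\alpha F+h$ with $\alpha\in\R$ and $h\in L^2(\cC)$. Then
$$
|\alpha|+\sum_{j\le2}\|\nabla^ju\|_*\le C\tn h.
$$
\end{lemma}

\begin{proof}
We start with a Morawetz estimate for the Dirichlet problem, in the style of \cite{PV99}. Let $\psi\in C_0^\infty(\cC)$ and $0<\eps<1$, and let $\phi\in H^1_0(\cC)$ solve $(\Delta+a+i\eps)\phi=\psi$. We claim that
\begin{equation}\label{eq_mor}
\|\phi\|_*+\|\nabla\phi\|_*+\|\p_\nu\phi\|_{L^2(\p\cC)}\le C\tn\psi.
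\end{equation}
The vertex contributes nothing to the integrations by parts in this proof. Indeed, $\nabla^j\phi=O(r^{\pi/\omega-j})$ there, $u$ is described by Lemma \ref{lem_exp}, and $\pi/\omega>z>\frac12$.

Put $X=\int|\psi|(|\phi|+|\nabla\phi|)$. The multiplier $\bar\phi$ gives $\eps\|\phi\|_{H^1}^2\le CX$. Let $e$ be the unit vector that bisects $\cC$, so that $e\cdot\nu=-\sin\frac\omega2<0$ on both walls. The multiplier $\p_e\bar\phi$ gives $\|\p_\nu\phi\|^2_{L^2(\p\cC)}\le CX$. For $p=(\rho^2+r^2)^{1/2}$, $\rho\ge1$, the field $\nabla p$ is tangent to the walls, and the multiplier $\nabla p\cdot\nabla\bar\phi+\frac12\bar\phi\Delta p$ gives
$$
\int\nabla^2p(\nabla\phi,\nabla\bar\phi)\le\frac14\int|\Delta^2p||\phi|^2+CX.
$$
Here $\nabla^2p\geq\rho^2p^{-3}$ and $|\Delta^2p|\le Cp^{-3}$. With $S_\rho=\sup_{\rho'\geq\rho}\frac1{\rho'}\int_{B_{\rho'}}|\phi|^2$, we get $\frac1\rho\int_{B_{2\rho}}|\nabla\phi|^2\le C\rho^{-2}S_\rho+CX$. Testing the equation with $\bar\phi$ times a cut-off gives the same bound for $\frac1\rho\int_{B_\rho}|\phi|^2$. Hence $S_{\rho_0}\le CX$ for a large fixed $\rho_0$, and \eqref{eq_mor} follows.

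For $y=(\Delta+b)u$, Green's formula reads
$$
\int_\cC y\psi=\int_\cC(Lu+i\eps y)\phi+\int_{\p\cC}\Delta u\,\p_\nu\phi.
$$
Use \eqref{eq_mor}, let $\eps\to0$ and vary $\psi$. This bounds $\|y\|_*$ for both choices of $b$. By interior estimates for $u\in H^2(\R^2)$,
$$
\sum_{j\le2}\|\nabla^ju\|_*\le C\tn{Lu}+C\|\Delta u\|_{L^2(\p\cC)}.
$$
The last term is absorbed by means of the Rellich identity $(Lu,\p_eu)=\frac12\sin\frac\omega2\int_{\p\cC}|\Delta u|^2$. Thus
\begin{equation}\label{eq_apriori}
\sum_{j\le2}\|\nabla^ju\|_*\le C\tn{Lu}.
\end{equation}

It remains to show that $|\alpha|\le C\tn h$. Otherwise there are $u_l\in H^2_0(\cC)$ of bounded support with $\tn{Lu_l-F}\to0$. By \eqref{eq_apriori}, they converge with two derivatives in $\|\cdot\|_*$. The limit satisfies $Lu=F$ and $\|u\|^2_{H^2(\cC\cap B_\rho)}=o(\rho)$. Then $u+\chi_1y_0$ contradicts Lemma \ref{lem_rellich}.
\end{proof}

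\subsection{Observation from a thin layer}
For $0<d\le1$, let
$$
\Sigma(d)=KD\setminus e^{-d}KD.
$$
This layer has thickness comparable to $Kd$, because $r/R(\theta)$ is Lipschitz on $\overline\cC$. So there are smooth cut-offs that pass from $0$ to $1$ across any fixed fraction of it and have $j$th derivatives $O((Kd)^{-j})$. Integration along rays gives
\begin{equation}\label{eq_poin}
\|\nabla^ju\|_{L^2(\Sigma(d))}\le C(Kd)^{2-j}\|\nabla^2u\|_{L^2(\Sigma(d))},\qquad u\in H^2_0(KD),\quad j=0,1.
\end{equation}

\begin{proposition}\label{prop_obs}
Let $K$ be large, $u\in H^2_0(KD)$, and $Lu=\alpha F+h$ in $KD$ with $h\in L^2(KD)$. Then
$$
\alpha^2+(F,u)^2+K^{-1}\|u\|_{H^2}^2\le C\Big(K^{3/2}\|\nabla^2u\|^2_{L^2(\Sigma(K^{-3/2}))}+K\|h\|^2\Big).
$$
\end{proposition}

\begin{proof}
Suppose that, along a sequence $K\to\infty$, the left side is $1$ and the bracket tends to $0$. Put $d=K^{-3/2}$ and $\ell=Kd=K^{-1/2}$. Let $\chi$ be a cut-off as above, equal to $1$ on $e^{-2d/3}KD$ and to $0$ on $\cC\setminus e^{-d/3}KD$. Set $\tilde u=\chi u$.

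We use \eqref{eq_poin} and elliptic estimates on balls, and half-balls at the walls, whose radius is a small multiple of $\ell$. They show that $\nabla^ju$ and $\nabla^j\tilde u$ are $o(\ell^{7/2-j})$ in $L^2(\cC\cap\operatorname{supp}\nabla\chi)$ for $j\le4$. Hence $L\tilde u=\alpha F+\chi h+[L,\chi]u$ in $\cC$, with $\|[L,\chi]u\|=o(\ell^{-1/2})$. Using also elliptic estimates at unit scale, we get for each $\eps>0$
\begin{equation}\label{eq_small}
\|\tilde u\|_{H^4(\cC\setminus B_1)}=O(K^{1/2}),\qquad\int_{\cC\setminus B_{\eps K}}|L\tilde u|\,|\nabla^j\tilde u|\to0,\quad j\le3.
\end{equation}
Call a function \emph{negligible} on a set if its $L^2$-norm there is $o(K^{1/2})$. We show in three steps that $\tilde u$ is negligible on $\cC\setminus B_{\eps K}$ for every $\eps$. Let $y=(\Delta+b)\tilde u$. Let $p\in C^\infty(\R)$ vanish on $(-\infty,\eps]$ and have $p'>0$ on $(\eps,\infty)$.

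\smallskip\noindent
\emph{Step 1: away from the walls.} Choose any Cartesian coordinates centred at $0$ with $\{x_2>0\}\subset\cC$, and evaluate $p$ and its derivatives at $x_2/K$. The multiplier $p\,\p_2y+p'y/2K$ and \eqref{eq_small} give
$$
\frac1K\int p'|\p_2y|^2=\frac1{4K^3}\int p'''y^2+o(1)=o(1).
$$
As $\omega>\pi$, each point of $\cC$ lies in two such half-planes with independent normals. So $\nabla y$ is negligible on $KA$ for every compact $A\subset\cC$. Testing $(\Delta+a)y=L\tilde u$ with $y$ times a cut-off shows the same for $y$, and hence for $\tilde u$.

\smallskip\noindent
\emph{Step 2: normal derivatives near a wall.} By symmetry we consider only the wall $\{x_1>0,\,x_2=0\}$. From now on $p$ is evaluated at $x_1/K$, and we integrate over the quadrant $\mathcal Q_\eps=\{x_1>\eps K,\,x_2>0\}$. We have
$$
(L\tilde u,p\,\p_2\tilde u)=\frac12\int_{x_2=0}p\,y^2+O(K^{-1}\|\tilde u\|_{H^2}^2),
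$$
so $\int_{x_2=0}p\,y^2=O(1)$. The multiplier $pY$, where $Y=x_2\p_2y+y/2$, gives
$$
\int p|\p_2y|^2=-\frac12\int_{x_2=0}p\,y\,\p_2y-\frac1K\int p'\,Y\p_1y-\int p\,Y\,L\tilde u.
$$
The first term is $O(K^{1/2})$ by the trace theorem and \eqref{eq_small}. The third is $o(K)$ by \eqref{eq_small}. In the second, the region $x_2<\eps'K$ contributes $O(\eps'K+1)$, and the rest contributes $o(K)$ by Step 1, for any $\eps'>0$. Thus $\p_2y$, and so $\p_2\tilde u$, is negligible on every $\mathcal Q_\eps$. By interpolation with \eqref{eq_small}, so are $\nabla\p_2\tilde u$ and $\nabla^2\p_2\tilde u$.

\smallskip\noindent
\emph{Step 3: tangential derivatives.} Let $I_j=K^{-1}\int p'|\p_1^j\tilde u|^2$, and let $Z=\p_1^j\tilde u$ with $j\in\{0,1\}$. The operator $X=p\,\p_1+p'/2K$ is antisymmetric and preserves the boundary conditions on the wall. Commuting it with $\Delta$ and $\nabla$ gives
$$
Q(Z,XZ)=\frac1K\int p'\big(2\Delta Z\,\p_1^2Z-(1+n)|\p_1Z|^2\big)+O(K^{-1}).
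$$
The left side equals $(-1)^j(L\tilde u,\p_1^jXZ)$, which tends to $0$ by \eqref{eq_small}. Likewise $K^{-1}Q(Z,p'Z)\to0$. In view of Step 2,
$$
2I_{j+2}-(1+n)I_{j+1}\to0,\qquad I_{j+2}-(1+n)I_{j+1}+nI_j\to0,\qquad j=0,1.
$$
Eliminating $I_2$ and $I_3$ gives $(n-1)^2I_1\to0$. Hence $I_2\to0$ and $I_0\to0$.

\smallskip
We have shown that $\tilde u$ is negligible outside every $B_{\eps K}$. By interpolation, so are its derivatives up to order three. Take a cut-off $\phi$ with small support, equal to $1$ near $0$. Then $L(\phi(x/K)u)=\alpha F+h'$ in $\cC$, with $\tn{h'}\le CK^{1/2}\|h'\|\to0$. Lemma \ref{lem_cone} now shows that the left side of the asserted inequality tends to $0$, a contradiction.
\end{proof}

\section{Localization for every constant index}\label{sec_main}

\subsection{A monotonicity property}
The spaces $\cH_s=H^2_0(e^sD)$ increase with $s$. Let $\cN_s$ be the kernel of $Q$ on $\cH_s$. It is non-trivial exactly when $e^s$ is an ITEV of $D$. Otherwise we call $s$ \emph{regular}. For large regular $s$, the Fredholm alternative lets us define $\zeta_s\in\cH_s$ and $M(s)$ by
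$$
Q(\zeta_s,\psi)=(F,\psi)\quad\text{for all }\psi\in\cH_s,\qquad M(s)=(F,\zeta_s).
$$
If $s<s'$ are regular, then $\zeta_{s'}-\zeta_s$ is $Q$-orthogonal to $\cH_s$, and
\begin{equation}\label{eq_incr}
Q(\zeta_{s'}-\zeta_s)=M(s')-M(s).
\end{equation}

\begin{lemma}\label{lem_index}
For $s\geq0$ there are at most $Ce^{2s}$ non-regular points below $s$. If $s<s'$ are regular, and $y\in\cH_{s'}$ is $Q$-orthogonal to $\cH_s$ and to all $\cN_t$ with $s<t<s'$, then $Q(y)\geq0$.
\end{lemma}

\begin{proof}
An element of $\cN_t$ is analytic in $e^tD$, so it lies in no smaller space $\cH_{t'}$ unless it is zero. Hence the sum of the spaces $\cN_t$ is direct. The form $Q$ vanishes identically on this sum, because the spaces $\cH_t$ are nested. Now $Q(u)=0$ and $\|\nabla u\|^2\le\|u\|\|\Delta u\|$ imply $\|\nabla u\|^2\le(1+n)\|u\|^2$. The first claim follows from the min-max principle for the Dirichlet Laplacian on a square containing $e^sD$.

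Pulled back to $H^2_0(D)$, the form is coercive up to a compact term that depends continuously on $t$. Its negative index therefore changes by at most $\dim\cN_t$ at $t$. Let $Z=\bigoplus_{s<t<s'}\cN_t$, and let $\mathcal K\supset Z$ be the $Q$-orthogonal complement of $\cH_s$ in $\cH_{s'}$. On $\mathcal K$ the form is non-degenerate and has negative index at most $\dim Z$. So every subspace of $\mathcal K$ on which $Q\le0$ has dimension at most $\dim Z$. If $Q(y)<0$, the subspace $Z\oplus\R y$ violates this.
\end{proof}

\begin{proposition}\label{prop_key}
There is $T$ such that, for all large $S$, the function $M$ fails to be non-decreasing on the regular points of $[S,S+T]$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose that $S$ is large and that $[e^S,e^{S+T}]$ contains no singular ITEV. By Lemma \ref{lem_pair}, $(F,u)=0$ for $u\in\cN_t$ and $t\in[S,S+T]$. For regular $s,s'$ in this interval with $s<t<s'$, we get $Q(\zeta_{s'}-\zeta_s,u)=(F,u)=0$. Lemma \ref{lem_index} and \eqref{eq_incr} give $M(s')\geq M(s)$, contrary to Proposition \ref{prop_key}.
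\end{proof}

\noindent
The rest of this section proves Proposition \ref{prop_key}. If $\arctan M$ grows slowly, we find about $K$ nearby wavenumbers of size $K$ at which the solutions are small near the outer boundary. We then show that all their normalized linear combinations are small there too. This is incompatible with Proposition \ref{prop_obs}.

\subsection{Choosing the wavenumbers}
Let $\gamma,\Omega\in(0,1)$ be parameters to be fixed at the end. All constants below depend only on $D$, $n$ and $F$, and $S$ is large in terms of $\gamma$ and $\Omega$.

Assume that $\Theta=\arctan M$ is non-decreasing on the regular points of $[S,S+T]$, with $T$ an integer, and extend it monotonically to the other points. On some unit subinterval $I=[S',S'+1]$ it increases by at most $\pi/T$. Take $T\geq C/\gamma$. By the weak type inequality for the maximal function of the measure $d\Theta$, all $s\in I$ outside a set of measure $1/4$ satisfy
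\begin{equation}\label{eq_lip}
|\Theta(s')-\Theta(s)|\le\gamma|s'-s|\qquad\text{for all }s'\in I.
\end{equation}
Let $\sigma=c_0e^{-2S'}$. Call $s$ \emph{good} if \eqref{eq_lip} holds and $[s-3\sigma,s+3\sigma]$ consists of regular points of $I$. By Lemma \ref{lem_index}, the good points have measure at least $1/2$ if the constant $c_0$ is small.

Count the good points among $s_0+j\sigma$, $1\le j\le\Omega e^{-S'-1}/\sigma$, and average over $s_0\in[S'-1,S'+1]$. For some $s_0$, at least a quarter of them are good. With $K=e^{s_0}$, we thus have distinct good points $s_0+s_i$, $1\le i\le N$, such that
\begin{equation}\label{eq_N}
\sigma\asymp K^{-2},\qquad s_i\in\sigma\mathbb Z\cap[0,\Omega/K],\qquad C^{-1}\Omega K\le N\le CK.
\end{equation}

Let $U_du(x)=e^du(e^{-d}x)$. This group maps $\cH_s$ onto $\cH_{s+d}$, and it multiplies $\|\Delta u\|$, $\|\nabla u\|$ and $\|u\|$ by $1$, $e^d$ and $e^{2d}$ respectively. Its $L^2$-adjoint is $U_d^*=e^{4d}U_{-d}$, and its generator is $1-x\cdot\nabla$. For $\psi\in H^2_0(B_{CK})$ and $|d|\le1$, it follows that
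\begin{equation}\label{eq_gen}
\|(U_d-1)\psi\|_{H^j}\le CK|d|\,\|\psi\|_{H^{j+1}}\quad(j=0,1),\qquad\|(U_d-1)^2\psi\|\le C(Kd)^2\|\Delta\psi\|.
\end{equation}
The last estimate also uses Poincar\'e's inequality. Put $\Theta_i=\Theta(s_0+s_i)$ and
$$
\alpha_i=\cos\Theta_i,\qquad\xi_i=\alpha_i\zeta_{s_0+s_i},\qquad u_i=U_{-s_i}\xi_i\in H^2_0(KD).
$$
Then $(F,\xi_i)=\sin\Theta_i$. For $\psi\in H^2_0(\cC)$ define
\begin{align*}
g_i(\psi)&=Q(\xi_i,U_{s_i}\psi)-\alpha_i(F,U_{s_i}\psi)=(\Delta u_i,\Delta\psi)-(f_i,\psi),\\
f_i&=-(1+n)e^{2s_i}\Delta u_i-ne^{4s_i}u_i+\alpha_iU_{s_i}^*F.
\end{align*}
The functional $g_i$ vanishes on $H^2_0(KD)$. Our main object is the $N\times N$ matrix
$$
J_{ij}(d)=(f_j,U_{-d}u_i)-(f_i,U_du_j).
$$
For $d\geq0$ we have $g_j(U_{-d}u_i)=0$, that is, $(f_j,U_{-d}u_i)=(\Delta u_i,\Delta U_du_j)$. Hence
\begin{equation}\label{eq_J}
J_{ij}(d)=g_i(U_du_j)\quad(d\geq0),\qquad J(0)=0,\qquad J(-d)^{\top}=-J(d).
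\end{equation}
Norms of matrices are operator norms. For a unit vector $\bc\in\R^N$, we write $u=\sum c_iu_i$, and define $f$, $g$ and $\alpha$ in the same way. Set
$$
\cE=N+\sup_{|\bc|=1}K^{-1}\|u\|_{H^2}^2,\qquad\Lambda=\gamma K+(\Omega+K^{-1/2})\cE.
$$
Our goal is the inequality $\cE\le C\Lambda$. Since $s_i\le\Omega/K$, we have
\begin{equation}\label{eq_h}
f=-(1+n)\Delta u-nu+\alpha F+h,\qquad\alpha^2\le N,\quad K\|h\|^2\le C\Omega^2\cE.
\end{equation}
In particular $Lu=\alpha F+h$ in $KD$.

\subsection{Finite differences}
Put $Y_d(u)=\|\Delta(U_d-1)^3u\|$.

\begin{lemma}\label{lem_diff}
For $\sigma\le d\le1/K$ and $|\bc|=1$, we have
\begin{align}
\|(U_d-1)^ju\|_{H^{3-j}}&\le C(Kd)^j(K\cE)^{1/2},\qquad j=1,2,3,\label{eq_S}\\
Y_d(u)^2&\le C\max_{p=1,2,3}|\bc^\top J(pd)\bc|+C(Kd)^6K\cE,\label{eq_Y}\\
\|\nabla^2u\|_{L^2(\Sigma(6d))}&\le CY_d(u).\label{eq_layer}
\end{align}
\end{lemma}

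\begin{proof}
Let $\psi=(1-U_{-d})u\in H^2_0(KD)$. Then $\|\Delta\psi\|^2=2(\Delta u,\Delta\psi)=2(f,\psi)$. Insert \eqref{eq_h}, and use
$$
2(\nabla u,\nabla\psi)=\|\nabla\psi\|^2+(1-e^{-2d})\|\nabla u\|^2,
$$
the analogous identity for $2(u,\psi)$, the bound $|(F,\psi)|\le Cd\|u\|$, and \eqref{eq_gen}. This gives $\|\Delta\psi\|^2\le C(Kd)^2K\cE+CKd\,\cE$. The first term dominates, up to a constant, since $d\geq\sigma\asymp K^{-2}$. Together with \eqref{eq_gen}, this proves \eqref{eq_S}.

Next let $\psi=U_{-3d}(U_d-1)^6u$. Then
$$
Y_d(u)^2=-(\Delta u,\Delta\psi)=-g(\psi)-(f,\psi).
$$
By \eqref{eq_J}, $g(\psi)$ is a fixed linear combination of the numbers $\bc^\top J(pd)\bc$, $p=1,2,3$. We have $U_d^*\Delta=e^{2d}\Delta U_{-d}$. Applying \eqref{eq_S} to the vectors $(e^{2s_i}c_i)$ and $(e^{4s_i}c_i)$, and using that $F$ is smooth, we get $\|(U_d^*-1)f\|\le CKd(K\cE)^{1/2}$. So by \eqref{eq_gen},
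$$
|(f,\psi)|\le C\|(U_d^*-1)f\|\,\|(U_d-1)^5u\|\le C(Kd)^3(K\cE)^{1/2}Y_d(u).
$$
This proves \eqref{eq_Y}.

Finally, $Y_d(u)=\|\nabla^2(u-3U_{-d}u+3U_{-2d}u-U_{-3d}u)\|$. Let $x_p=\|\nabla^2u\|_{L^2(\Sigma(pd))}$, with $x_p=0$ for $p\le0$. Restriction to $\Sigma(pd)$ gives $x_p\le Y_d(u)+3x_{p-1}+3x_{p-2}+x_{p-3}$, and \eqref{eq_layer} follows.
\end{proof}

\noindent
We write $\|G\|_{\mathrm S}\le A$ if $G_{ij}=\langle a_i,b_j\rangle$ for vectors in a Hilbert space with $\max\|a_i\|\max\|b_j\|\le A$. This defines a norm. Schur's inequality for entrywise products states that $\|G\circ X\|\le\|G\|_{\mathrm S}\|X\|$.

\begin{lemma}\label{lem_gap}
We have $\|J(p\sigma)\|_{\mathrm S}\le CK^{-3}\Lambda$ for $p=1,2,3$.
\end{lemma}

\begin{proof}
Let $\psi\in H^2_0(e^{3\sigma}KD)$ and $\Sigma'=e^{3\sigma}KD\setminus e^{-3\sigma}KD$. We first show that
\begin{equation}\label{eq_g}
|g_i(\psi)|\le C(\gamma\sigma)^{1/2}\|\nabla^2\psi\|_{L^2(\Sigma')}.
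\end{equation}
Take a cut-off $\chi$ that is $0$ on $e^{-2\sigma}KD$ and $1$ on $\cC\setminus e^{-\sigma}KD$. Put $\psi'=U_{s_i}(\chi\psi)$, $s=s_0+s_i$ and $s_\pm=s\pm3\sigma$. By \eqref{eq_poin}, $Q(\psi')\le C\|\nabla^2\psi\|^2_{L^2(\Sigma')}$. Comparing supports, we see that $g_i(\psi)=g_i(\chi\psi)$, that $Q(\zeta_{s_+},\psi')=(F,\psi')=0$, and that $\psi'$ is $Q$-orthogonal to $\cH_{s_-}$. For either sign, therefore,
$$
g_i(\psi)=\alpha_iQ(\zeta_s-\zeta_{s_\pm},\psi').
$$
Both arguments lie in the $Q$-orthogonal complement of $\cH_{s_-}$ in $\cH_{s_+}$. Since $s$ is good, $Q\geq0$ there by Lemma \ref{lem_index}. The Cauchy--Schwarz inequality and \eqref{eq_incr} give
$$
|g_i(\psi)|^2\le\alpha_i^2|M(s)-M(s_\pm)|\,Q(\psi')=\frac{\cos\Theta(s)}{\cos\Theta(s_\pm)}\,\big|\sin(\Theta(s)-\Theta(s_\pm))\big|\,Q(\psi').
$$
Choose $s_-$ if $\Theta(s)\geq0$, and $s_+$ otherwise. By monotonicity and \eqref{eq_lip}, the quotient is then at most $2$ and the sine is at most $3\gamma\sigma$. This proves \eqref{eq_g}.

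By \eqref{eq_J}, \eqref{eq_g}, \eqref{eq_layer} and the Riesz representation theorem in $L^2(\Sigma')$, we can write $J_{ij}(p\sigma)=\langle a_i,b_j\rangle$ with $\|a_i\|\le C(\gamma\sigma)^{1/2}$ and $\|b_j\|\le CY_\sigma(u_j)$. Now apply \eqref{eq_Y} to the $j$th coordinate vector:
$$
Y_\sigma(u_j)^2\le C(\gamma\sigma)^{1/2}Y_\sigma(u_j)+CK^{-5}\cE.
$$
Hence both $\gamma\sigma$ and $Y_\sigma(u_j)^2$ are at most $CK^{-3}\Lambda$.
\end{proof}

\subsection{A cubic relation}
Lemma \ref{lem_gap} bounds the entries of $J$. A direct passage to its quadratic form would lose a factor $N$. The following lemma lets us avoid this loss. Put
$$
\nu_{ij}=(s_j-s_i)/\sigma\in\mathbb Z,\qquad W_{ij}=\sin(\Theta_i-\Theta_j).
$$

\begin{lemma}\label{lem_cubic}
There is a matrix polynomial $P(p)=P_1p+P_2p^2+P_3p^3$ such that $P_2^\top=-P_2$, $P_{ij}(\nu_{ij})=W_{ij}$ for all $i,j$, and
\begin{equation}\label{eq_approx}
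\|J(p\sigma)-P(p)\|\le Cp^3K^{-3}\Omega\,\cE\qquad\text{for integers }1\le p\le\Omega/(K\sigma).
\end{equation}
\end{lemma}

\begin{proof}
With $t=s_i-s_j+d$, the definition of $J$ and the scaling properties of $U_d$ give
\begin{align*}
J_{ij}(d)={}&(1+n)e^{2s_i}(1-e^{-2t})(\Delta u_i,U_du_j)+ne^{4s_i}(1-e^{-4t})(u_i,U_du_j)\\
&+\alpha_j(F,U_{-t}\xi_i)-\alpha_i(F,U_t\xi_j).
\end{align*}
The second line is a smooth function of $t$ that equals $W_{ij}$ at $t=0$. Therefore
\begin{equation}\label{eq_H}
J_{ij}(d)=W_{ij}+(s_i-s_j+d)H_{ij}(d)
\end{equation}
with $H$ continuous. By \eqref{eq_J}, $H(-d)^\top=H(d)$.

We claim that the third differences of $H$ with step $\sigma$ have norm at most $C(K\sigma)^3K\cE$ for $|d|\le1$. By \eqref{eq_S}, the differences of order $l\le3$ of the matrices $(\Delta u_i,U_du_j)$ and $(u_i,U_du_j)$ have norm at most $C(K\sigma)^lK\cE$. In $H$ they are multiplied entrywise by constants times
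$$
e^{qs_i}\frac{1-e^{-qt}}t=q\int_0^1e^{q(1-\tau)s_i}\,e^{q\tau s_j}\,e^{-q\tau d}\,d\tau,\qquad q=2,4.
$$
For each $\tau$ this amounts to multiplication by two bounded diagonal matrices and by a smooth scalar function of $d$. The claim for these terms follows from the product rule for differences. The remaining part of $H$ has entries whose third derivatives are bounded by $C\max\|\xi_i\|\le C(K\cE)^{1/2}$, since the derivatives can be put on $F$. It contributes at most $CN\sigma^3(K\cE)^{1/2}$, which is smaller than required.

Let $\tilde H$ be the quadratic polynomial that interpolates $H$ at $-\sigma,0,\sigma$. Summing the third differences three times gives $\|(H-\tilde H)(p\sigma)\|\le Cp^3K^{-2}\cE$. Define $P(p)$ as the right side of \eqref{eq_H} at $d=p\sigma$, with $\tilde H$ in place of $H$. Then $P(0)=J(0)=0$, $P(-p)^\top=-P(p)$ and $P_{ij}(\nu_{ij})=W_{ij}$. Entrywise multiplication by $s_i-s_j+p\sigma$ has norm at most $3\Omega/K$, and this gives \eqref{eq_approx}.
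\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_key}]
Each $P_l$ is a fixed linear combination of $P(1)$, $P(2)$ and $P(3)$. By Lemmas \ref{lem_gap} and \ref{lem_cubic},
\begin{equation}\label{eq_split}
P_l=G_l+E_l,\qquad\|G_l\|_{\mathrm S}+\|E_l\|\le CK^{-3}\Lambda.
\end{equation}
In particular all entries of $P_l$ are $O(K^{-3}\Lambda)$, and so $\|P_1\|\le CK^{-2}\Lambda$ by \eqref{eq_N}.

For $P_3$ we can do better. Let $X_l$ have entries $\nu_{ij}^{-l}$ off the diagonal and $0$ on it. Then $\|X_1\|\le\pi$ by Hilbert's inequality, and $\|X_2\|\le C$. Also $\|X_l\|_{\mathrm S}\le C$, since the rows of $X_l$ are bounded in $\ell^2$. The relation $P_{ij}(\nu_{ij})=W_{ij}$ says that the off-diagonal part of $P_3$ is
$$
W\circ X_3-P_1\circ X_2-P_2\circ X_1.
$$
By \eqref{eq_lip}, $|W_{ij}|\le\gamma\sigma|\nu_{ij}|$, so the first term has norm at most $C\gamma\sigma$. For the other two we use \eqref{eq_split} and Schur's inequality, in the form
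$$
\|P_l\circ X\|\le\|G_l\|_{\mathrm S}\|X\|+\|X\|_{\mathrm S}\|E_l\|.
$$
Adding the diagonal, we obtain $\|P_3\|\le CK^{-3}\Lambda$.

Since $\bc^\top P_2\bc=0$, it follows that for integers $p\asymp K^{1/2}$
$$
|\bc^\top J(p\sigma)\bc|\le C(pK^{-2}+p^3K^{-3})\Lambda\le CK^{-3/2}\Lambda.
$$
Choose $d\in\sigma\mathbb Z\cap[K^{-3/2},2K^{-3/2}]$. Then \eqref{eq_Y} and \eqref{eq_layer} give
$$
\|\nabla^2u\|^2_{L^2(\Sigma(K^{-3/2}))}\le CK^{-3/2}\Lambda+CK^{-2}\cE\le CK^{-3/2}\Lambda.
$$
By Proposition \ref{prop_obs} and \eqref{eq_h}, every unit vector $\bc$ satisfies
$$
\Big(\sum c_i\cos\Theta_i\Big)^2+\Big(\sum c_i(F,u_i)\Big)^2+K^{-1}\|u\|_{H^2}^2\le C\Lambda.
$$
Moreover $|(F,u_i)-\sin\Theta_i|=|((1-U_{s_i}^*)F,u_i)|\le C\Omega(\cE/K)^{1/2}$. Take the supremum over $\bc$ in each of the three terms, and use $\sum_i(\cos^2\Theta_i+\sin^2\Theta_i)=N\le CK$. We arrive at
$$
\cE\le C\Lambda=C\gamma K+C(\Omega+K^{-1/2})\cE.
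$$
Fix $\Omega$ so small that the last term can be absorbed for large $K$. Then \eqref{eq_N} gives $\Omega K\le CN\le C\cE\le C\gamma K$. This is false if $\gamma$ is fixed small enough, and this choice of $\gamma$ determines $T$.
\end{proof}

\section{General domains and variable indices}\label{sec_gen}

\noindent
We return to the form $Q=Q_{\lambda,\mu}$ of \eqref{eq_Q}, with $D$ and $m$ as in Theorem \ref{thm_gen}. Put $\Gamma=2/\inf m$, and let a dot denote $\Gamma\p_\mu-\p_\lambda$. With $W=(\Delta+\lambda)u$ and $V=W+\mu mu$, differentiation gives
\begin{equation}\label{eq_def}
\mu\,\p_\mu Q(u)=Q(u)-\int\frac{W^2}m,\qquad\mu\,\dot Q(u)=\Gamma Q(u)-\int\frac{V^2+(\Gamma m-1)W^2}{m^2}.
\end{equation}
The last integral is at least $c\|u\|^2_{H^2}$, where $c>0$ is locally uniform in $\lambda$ and $\mu\neq0$, and otherwise depends only on the bounds for $m$.

\begin{lemma}\label{lem_segment}
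Let $I$ be a compact non-trivial segment with direction $(-1,\Gamma)$ in $\{\lambda>0,\ \mu\ne0\}$. For all large $K$ there are $(\lambda,\mu)\in K^2I$ and $u\in\ker Q_{\lambda,\mu}$ with $c(u)\neq0$.
\end{lemma}

\begin{proof}
Suppose that this fails for a sequence $K\to\infty$. Rescale to the domain $KD$, the coefficient $m(\cdot/K)$ and $(\lambda,\mu)\in I$. Define $F_0$ there with a fixed $\chi_0$. Then $F_0$ and $\dot F_0$ are bounded in $H^{-2}(KD)$, uniformly in $K$.

By \eqref{eq_def}, $\dot Q$ is definite on $\ker Q$. So along $I$ the inverse $Q^{-1}$ has only isolated simple poles, and the residues have range in the kernel. By our assumption and Lemma \ref{lem_pair}, $F_0$ annihilates the kernels. Thus, with $\zeta=Q^{-1}F_0$, the function $M=(F_0,\zeta)=Q(\zeta)$ extends analytically to all of $I$. We have $|M|\le C\|\zeta\|_{H^2}$ and $\dot M=2(\dot F_0,\zeta)-\dot Q(\zeta)$. Hence \eqref{eq_def} gives
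$$
\operatorname{sgn}(\mu)\dot M\geq c\|\zeta\|_{H^2}^2-C\geq c'M^2-C,
$$
with constants independent of $K$. If $|M|$ were large at a point of the middle third of $I$, this inequality would force $M$ to blow up within $I$, in one direction or the other. So $M$ is uniformly bounded on the middle third. Integrating the first inequality there, we find a point of $I$ where $\|\zeta\|_{H^2}\le C$.

Along a subsequence these points converge, and the functions $\zeta$ converge weakly in $H^2(\R^2)$. The limit satisfies $(\Delta+\lambda)(\Delta+\lambda+\mu m(0))(\zeta-\chi_0\eta)=0$ in $\cC$, with $\lambda>0$. This contradicts Lemma \ref{lem_rellich}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gen}]
Write $Q=\mathcal A_\lambda-\mu\mathcal B_\lambda$ as operators on $H^2_0(D)$. Here $\mathcal B_\lambda$ is compact. The operator $\mathcal A_\lambda$ is positive and invertible for every real $\lambda$, since $\Delta+\lambda$ has no compactly supported null solution. Thus $\ker Q\ne0$ exactly when $1/\mu$ is a non-zero eigenvalue of the analytic family of compact self-adjoint operators $\mathcal A_\lambda^{-1/2}\mathcal B_\lambda\mathcal A_\lambda^{-1/2}$.

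By analytic perturbation theory \cite[Chapter VII]{Ka76}, the kernels are described by analytic branches $(\mu_j(\lambda),u_j(\lambda))$. Each branch is defined on an open interval, and $|\mu_j|\to\infty$ at any finite endpoint. The vectors $u_j$ of the branches through a point form a basis of the kernel there. By Lemma \ref{lem_pair}, $c(u_j(\lambda))$ is analytic. Call the branch \emph{active} if this function is not identically zero. Differentiating $Q(u_j)=0$ along a branch and using \eqref{eq_def}, we get
\begin{equation}\label{eq_slope}
\mu_j'+\Gamma=\dot Q(u_j)/\p_\mu Q(u_j)>0.
\end{equation}
So a branch meets each line with direction $(-1,\Gamma)$ at most once.

To prove (1), fix a sign $\pm$, numbers $0<t_1<t_2$, and $\lambda_0=k_0^2$. Only finitely many branches, say $N$, are defined at $\lambda_0$ and have $|\mu_j(\lambda_0)|\le t_2\lambda_0$. Apply Lemma \ref{lem_segment}, with one large $K$, to $N+1$ disjoint collinear segments in the sector $0<\pm\mu<t_1\lambda$. We obtain $N+1$ distinct active branches that meet this sector at points with $\lambda>\lambda_0$. One of them is not among the $N$ branches above.

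Follow this branch as $\lambda$ decreases. The ratio $\pm\mu_j(\lambda)/\lambda$ starts below $t_1$ and stays positive. It exceeds $t_2$ before the branch ends or $\lambda$ reaches $\lambda_0$. So it takes every value in $[t_1,t_2]$ on a compact interval of values $\lambda\geq\lambda_0$. On that interval $c(u_j)$ has finitely many zeros. Hence all but finitely many $t\in\pm[t_1,t_2]$ have a singular ITEV $k\geq k_0$. This proves the first claim in (1), and the second follows by taking $k_0=1,2,\dots$

For (2), take an active branch with $\mu_j>0$ that is defined at some $\lambda>0$. By \eqref{eq_slope} it cannot end as $\lambda$ decreases. It is therefore analytic at $\lambda=0$, with $\mu_j(0)>0$. Thus $c(u_j(\lambda))\neq0$ for all small $\lambda>0$, while $t=\mu_j(\lambda)/\lambda\to\infty$ as $\lambda\downarrow0$.
\end{proof}

\section{Remarks and open problems}\label{sec_open}

\noindent
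In Theorem \ref{thm_main} one cannot ask that every ITEF have $c\neq0$. If $D$ is symmetric about the bisector, the odd ITEFs have $c=0$. There are infinitely many of them, because the symbol of $L$ takes negative values, so that the negative index of $Q$ on the odd part of $\cH_s$ is unbounded.

The domains in \cite{BP25} are smooth away from the vertex, whereas those in \eqref{eq_star} have corners at the ends of the walls. Round off these two corners of a circular sector, keeping it star-shaped about $0$. As the rounded domains increase to the sector, their functions $M$ converge at every regular point, by Galerkin convergence for a compact perturbation of a coercive form. So any finite number of the inequalities $M(s)>M(s')$, $s<s'$, given by Proposition \ref{prop_key} persist. Lemma \ref{lem_index} applies to the rounded domains as well. Thus for every $\omega$ and every positive constant $n\ne1$, there are domains in the class of \cite{BP25} with arbitrarily many singular ITEVs.

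\subsection{Open questions}
\begin{itemize}
\item Is the exceptional set in Theorem \ref{thm_gen} always empty? We have proved this only for positive constant indices on the domains \eqref{eq_star}.
\item Theorem \ref{thm_main} gives at least $c\log K$ singular ITEVs below $K$. Is their number in fact comparable to $K^2$?
\end{itemize}

\end{document}
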